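\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QQb}{\overline{\QQ}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Dynamical Belyi maps of large degree have maximal arboreal Galois groups}
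\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dynamical counterpart of Serre's theorem that the $\ell$-adic representation of a non-CM elliptic curve is surjective for almost all $\ell$. Over any number field, almost every normalized Belyi map of degree $d$ has the largest possible arboreal Galois group at every base point $a\neq 0,1,\infty$ of height $o(d)$. No local conditions are imposed on $a$ or on $d$, and the statement fails for heights up to $6d$. We also show that the towers attached to different maps are independent over the maximal solvable extension, and give an application to dynamical sequences.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a rational map of degree $d\geq 2$ over a number field $K$. For $a\in K$, let $K_{n,a}$ be the field generated over $K$ by the preimages of $a$ under the iterate $f^n$, and put $G_{n,a}=\Gal(K_{n,a}/K)$. The limit $G_{\infty,a}=\varprojlim G_{n,a}$ is the \emph{arboreal Galois group} of $f$ at $a$; see \cite{JonesSurvey} for a survey. Replacing $a$ by an indeterminate gives the generic groups $G_{n,K}$ and $G_{\infty,K}$. If $a$ is not a branch point of any iterate, then $G_{\infty,a}$ is a subgroup of $G_{\infty,K}$, and we call it \emph{maximal} if the two are equal.

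The model for the subject is Serre's work on elliptic curves without complex multiplication \cite{Serre}. There the image of each $\ell$-adic representation is open, and it is maximal for all large $\ell$. Masser and W\"ustholz \cite{MW} showed that it suffices to take $\ell$ larger than a constant times a power of the height of the curve. Work on arboreal groups has concentrated on the first of these statements, in which the map is fixed. This paper is about the second, in which the base point is arbitrary and the degree of the map grows.

The family we use consists of the \emph{normalized Belyi maps} of \cite{WINE2}. These are the rational maps that fix $0,1,\infty$ and ramify exactly there. Such a map is defined over $\QQ$ and is determined by its \emph{type} $(d;e_1,e_2,e_3)$, where the $e_i$ are the ramification indices at $0,1,\infty$. All triples with $2\leq e_i\leq d$ and $e_1+e_2+e_3=2d+1$ occur, so there are about $d^2/2$ such maps of degree $d$.

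Benedetto, Faber, Hutz, Juul and Yasufuku \cite{BFHJY} determined the generic group of the cubic $-2x^3+3x^2$ and found base points at which it is attained. Bouw, Ejder and Karemaker \cite{BEK} computed the geometric monodromy groups of the iterates for all but two types; the arithmetic groups are studied further in \cite{Ejder}. Their maximality theorem requires a prime $p$ at which $f$ reduces to $x^d$ and $a$ has valuation $1$, and three more primes at which $a$ meets the branch points. The first prime can exist only if $d$ has a prime power divisor at least as large as one of the $e_i$. For other post-critically finite maps, Benedetto, Ghioca, Juul and Tucker \cite{BGJT} prove maximality outside a thin set when the monodromy group is a $p$-group. K\"onig, Neftin and Rosenberg \cite{KNR} obtain large groups at infinitely many base points for many post-critically finite polynomials with nonsolvable monodromy. These general results choose the base point to suit the map.

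Our first main result shows that for almost all Belyi maps no such choice is needed. We write $h$ for the absolute logarithmic height.

\begin{introtheorem}[Theorem \ref{thm:almostall}]\label{introA}
Let $K$ be a number field and let $B(d)=o(d)$. As $d\to\infty$, a proportion tending to $1$ of the normalized Belyi maps of degree $d$ satisfy
\[
G_{\infty,a}=G_{\infty,K}\qquad\text{for every }a\in K\setminus\{0,1\}\text{ with }h(a)\leq B(d).
\]
\end{introtheorem}

In particular, any given base point $a\neq 0,1$ has a maximal group for almost all maps. The range of heights is optimal up to a constant factor, since $a=f(100)$ has height at most $6d$ and has a rational preimage.

Theorem \ref{introA} comes from a statement about individual maps. Conjugating $f$ permutes the $e_i$, so we may assume that they are increasing. We call a type \emph{$\varepsilon$-generic} if
\[
e_2-e_1\geq\varepsilon d,\qquad e_3-e_2\geq\varepsilon d,\qquad d-e_3\geq\varepsilon d.
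\]
We say that $f-a$ is irreducible if its numerator is.

\begin{introtheorem}[Proposition \ref{prop:irred1} and Theorem \ref{thm:main}]\label{introB}
For all $D\geq 1$ and $\varepsilon>0$ there are constants $c>0$ and $d_0$, and a finite set $\Sigma\subset\QQb$, with the following property. Let $[K:\QQ]\leq D$, let $a\in K\setminus\{0,1\}$, and let $f$ be a normalized Belyi map of $\varepsilon$-generic type with
\[
d\geq d_0,\qquad h(a)+\log|\disc K|\leq cd.
\]
Then $G_{\infty,a}$ is maximal if and only if $f-a$ is irreducible over $K$. Moreover, $f-a$ is irreducible unless $a\in\Sigma\cap f(\Sigma)$.
\end{introtheorem}

Thus, outside one finite set of base points, the group is maximal as soon as $d$ exceeds a linear function of $h(a)$. Some restriction on the type is necessary: if $e_1=e_2$, then $f$ commutes with $x\mapsto 1-x$, and so $G_{1,1/2}$ commutes with an involution of the fiber. We prove nothing about the types excluded from Theorem \ref{introB}, which include the polynomial ones, nor about base points of height larger than $cd$.

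Serre also proved that the representations for different $\ell$ are almost independent. The analogue here is the following.

\begin{introtheorem}[Theorem \ref{thm:indep}]\label{introC}
The constants in Theorem \ref{introB} can be chosen so that the following holds. Fix $K$ and $a$, and let $f$ run through the maps that satisfy its hypotheses and for which $f-a$ is irreducible. Then the fields $\bigcup_nK_{n,a}(f)$ become linearly disjoint over the maximal solvable extension of $K$.
\end{introtheorem}

The main difficulty is to prove that $f-\beta$ is irreducible over $K(\beta)$ for every iterated preimage $\beta$ of $a$, although no prime need make it Eisenstein. We use all the primes $p$ slightly smaller than $d$ together. Modulo such a prime the map $f$ becomes $x^p$, and about $d-p$ preimages of each point lie in small disks around poles of $f$. We show that along most backward paths, of any length, the other preimages are wildly ramified. If $f-\beta$ were reducible, the conjugates of one of its roots would therefore crowd into $d-p$ disks for every such $p$. That root would have height at least a constant times $\sum_p(\log p)/(d-p)$, which is unbounded. But all iterated preimages of $a$ have height at most $5$. On the first level there are too few conjugates for this argument, and we apply the product formula to $f'$ instead.

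Several ingredients have earlier sources. Newton polygons at primes close to the degree were applied to the closely related truncated binomials in \cite{FKP}. Bounding a height from below by the crowding of conjugates is the method of \cite{BZ}. Lemma \ref{lem:height} follows the use of Belyi maps in \cite{Elkies}, the Newton polygon in Lemma \ref{lem:shallow} is the one familiar from the canonical subgroup \cite{Katz}, and we measure wild ramification by differentials as in \cite{Fontaine}. The group theory of Section \ref{sec:arbo} is in the spirit of \cite{BEK} and \cite{KNR}.

\bigskip\noindent{\bfseries Outline of the paper.}
Section \ref{sec:belyi} describes normalized Belyi maps, their reduction at large primes, and their effect on heights. Section \ref{sec:arbo} gives criteria for passing from one level of the tree to the next. We verify these criteria in Section \ref{sec:spec}, which proves Theorem \ref{introB}. Section \ref{sec:app} contains Theorems \ref{introA} and \ref{introC} and the application to dynamical sequences.

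\section{Dynamical Belyi maps}\label{sec:belyi}

\subsection{Normalized Belyi maps as quotients of integrals}

For a triple $\kk=(k_1,k_2,k_3)$ of non-negative integers, put $d=k_1+k_2+k_3+1$ and $e_i=d-k_i$. We use the classical hypergeometric integrals
\[
Q_\kk(z,x)=z^{k_2}(z-1)^{k_1}(z-x)^{k_3},\qquad P(x)=\int_0^xQ_\kk\,\dd z,\qquad R(x)=\int_0^1Q_\kk\,\dd z,
\]
and set $f=f_\kk=P/R$. We also write
\[
u=(u_1,u_2,u_3)=(x,x-1,1),\qquad F=(F_1,F_2,F_3)=(P,P-R,R),
\]
and $\|\cdot\|$ for the maximum norm.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item We have $F_i=u_i^{e_i}A_i$ with $A_i\in\QQ[x]$ of degree $k_i$, and $|A_i(x)|\leq\|u\|^{k_i}$ for $x\in\CC$.
\item The numbers $R(0)$, $R(1)$ and the leading coefficient of $P$ are $\pm k_i!\,(e_i-1)!/d!$ for $i=1,2,3$, respectively.
\item We have $P'R-PR'=\kappa\,x^{e_1-1}(x-1)^{e_2-1}$, where $\kappa=\pm k_1!\,k_2!\,k_3!/d!$.
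\item The map $f$ is the unique rational map of degree $d$ that fixes $0,1,\infty$ with ramification indices $e_1,e_2,e_3$. It is unramified elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $F_i$ is the integral of $Q_\kk$ along a side of the triangle with vertices $0,1,x$. Parametrizing that side gives (1); for instance, $A_1=\int_0^1s^{k_2}(s-1)^{k_3}(sx-1)^{k_1}\dd s$. The numbers in (2) are beta integrals.

The polynomial $P'R-PR'$ has degree $d+k_3-1=e_1+e_2-2$, and by (1) it is divisible by $x^{e_1-1}(x-1)^{e_2-1}$. Its lowest coefficient is $e_1A_1(0)R(0)$, where $A_1(0)=\pm k_2!\,k_3!/e_1!$. This proves (3).

By (2) and (3), the polynomials $P$ and $R$ are coprime and $f$ has the stated ramification. If $P_1/R_1$ is a second such map, then $PR_1-P_1R$ is divisible by $x^{e_1}(x-1)^{e_2}$ and has degree at most $d+k_3<e_1+e_2$. Hence it vanishes.
\end{proof}

So the normalized Belyi map of type $(d;e_1,e_2,e_3)$ is $f_\kk$ with $k_i=d-e_i$. By uniqueness, conjugating it by a M\"obius transformation that permutes $0,1,\infty$ permutes the $k_i$.

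\subsection{Reduction at large primes}\label{sec:red}

Let $p$ be an odd prime with $\sqrt d<p\leq d$. Let $E$ be the completion of the maximal unramified extension of $\QQ_p$, let $\OO$ be its ring of integers, and put $I=\Gal(\overline E/E)$. We normalize the valuation by $v(p)=1$, denote reduction by a bar, and set
\[
\UU=\{y\in\overline E: v(y)=v(y-1)=0\}.
\]
Write $k_i=pk_i^*+r_i$ with $0\leq r_i<p$, and put $r=r_1+r_2+r_3$. Then
\begin{equation}\label{eq:vkappa}
v(\kappa)=-\lfloor (r+1)/p\rfloor\in\{0,-1,-2\}.
\end{equation}
We denote by $d^*,P^*,R^*,f^*$ the objects attached to $\kk^*=(k_1^*,k_2^*,k_3^*)$.

\begin{definition}
The prime $p$ is \emph{inseparable} for $f$ if $v(\kappa)=-1$, that is, if $p-1\leq r\leq 2p-2$. In that case $d^*=\lfloor d/p\rfloor$, and we put
\[
j=d-pd^*=r+1-p,\qquad \mu_i=\max(0,j-r_i).
\]
We let $H\in\FF_p[x]$ be the coefficient of $z^{p-1}$ in $z^{r_2}(z-1)^{r_1}(z-x)^{r_3}$.
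\end{definition}

\begin{lemma}\label{lem:red}
If $v(\kappa)=0$, then $P$ and $R$ are $p$-integral. If $p$ is inseparable, then
\[
pP\equiv H(x)P^*(x^p),\qquad pR\equiv H(x)R^*(x^p)\pmod p.
\]
\end{lemma}

\begin{proof}
Since $d<p^2$, integration introduces the denominator $p$ only in the terms $z^{mp-1}$, and only to the first power. Modulo $p$ we have $Q_\kk(z,x)\equiv z^{r_2}(z-1)^{r_1}(z-x)^{r_3}\,Q_{\kk^*}(z^p,x^p)$. If $r\leq p-2$, the coefficient of $z^{mp-1}$ therefore vanishes modulo $p$. If $p-1\leq r\leq 2p-2$, it is $H(x)$ times the coefficient of $z^{m-1}$ in $Q_{\kk^*}(z,x^p)$.
\end{proof}

\begin{proposition}\label{prop:fiber}
Let $p$ be inseparable and let $y\in\UU\cap E$. The orbits of $I$ on $f^{-1}(y)$ are the following.
\begin{enumerate}
\item[(a)] For each $i$ with $\mu_i>0$, one orbit of size $\mu_i$. On it $x$, $x-1$ or $1/x$ is a uniformizer of $E(x)$, according as $i=1$, $2$ or $3$. All remaining points of the fiber lie in $\UU$.
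\item[(b)] Exactly $d^*$ orbits of size $p-1$, $p$ or $p+1$. On each of them $x-\tau$ is a uniformizer of $E(x)$ for some $\tau\in\OO$. The size is $p+1$ if and only if $H(\bar x)=0$.
\item[(c)] At least $j-\mu_1-\mu_2-\mu_3-d^*$ fixed points with $H(\bar x)=0$ and $v(f'(x))=-1$.
\item[(d)] At most $d^*$ further fixed points, one in the residue class of each orbit of size $p-1$ in (b).
\end{enumerate}
The points in (b) and (d) satisfy $R^*(\bar x^p)\neq 0$ and $f^*(\bar x^p)=\bar y$.
\end{proposition}

\begin{proof}
Put $T=p(P-yR)$, $R_0=pR$ and $T^*=P^*-yR^*$, so that $\overline T=H(x)\overline{T^*}(x^p)$. As $d^*<p$, Lemma \ref{lem:basic} for $\kk^*$ shows that $\overline{T^*}$ has $d^*$ distinct roots, none of which is $0$, $1$ or a root of $\overline{R^*}$.

The order of $H$ at $0$ is $\max(0,r_2+r_3+1-p)=\mu_1$. If $\mu_1>0$, then $r_2+r_3\geq p$, and Lemma \ref{lem:basic}(2) gives $v(T(0))=1$. So the roots of $T$ of positive valuation are those of an Eisenstein polynomial of degree $\mu_1$. This proves (a) for $i=1$, and the other cases follow by permuting $0,1,\infty$. Counting roots, we see that $H$ has $j-\mu_1-\mu_2-\mu_3$ roots different from $0$ and $1$.

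By Lemma \ref{lem:basic}(3),
\begin{equation}\label{eq:wr}
v\bigl(T'(x)R_0(x)-T(x)R_0'(x)\bigr)=1\qquad\text{for all }x\in\UU.
\end{equation}
Let $\tau\in\UU\cap E$ reduce to a root of $\overline T$. Then $\bar\tau$ is not a multiple root of $H$, since otherwise $p$ would divide all of $T,T',R_0,R_0'$ at $\tau$. There are three cases.

If $\overline{T^*}(\bar\tau^p)\neq0$, then $\bar\tau$ is a simple root of $\overline T$ and lifts to a root $x\in E$. By \eqref{eq:wr} we have $v(R_0(x))=1$, so $f'(x)=T'(x)/R_0(x)$ has valuation $-1$. This gives (c).

If $\overline{T^*}(\bar\tau^p)=H(\bar\tau)=0$, then $\bar\tau$ has multiplicity $p+1$, and \eqref{eq:wr} forces $v(T(\tau))=1$. We get an Eisenstein factor of $T(\tau+X)$ of degree $p+1$.

If $\overline{T^*}(\bar\tau^p)=0\neq H(\bar\tau)$, then the multiplicity is $p$. When $v(T(\tau))=1$, we get an Eisenstein factor of degree $p$. Otherwise \eqref{eq:wr} forces $v(T'(\tau))=1$. Then $T(\tau+X)$ has one root in $p\OO$ and $p-1$ roots of valuation $1/(p-1)$.
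\end{proof}

\subsection{Heights}

From now on $h(x)$ denotes the absolute logarithmic height of the point $(x:x-1:1)$. It exceeds the usual height of $x$ by at most $\log2$, which does not affect the theorems. For a place $w$ of $\QQ$ and a real expression $\phi$ in an algebraic number $x$, we write $\langle\phi\rangle_w$ for its average over the embeddings of $\QQ(x)$ into $\overline{\QQ}_w$. Thus $h(x)=\sum_w\langle\log\|u\|\rangle_w$ and $h(f(x))=\sum_w\langle\log\|F\|\rangle_w$.

Put $\Lambda_\infty=1$, and let $\Lambda_p$ be the largest power of $p$ that is at most $d$. By Lemma \ref{lem:basic}(1) and Gauss's lemma,
\begin{equation}\label{eq:Ai}
|A_i(x)|_w\leq\Lambda_w\|u\|_w^{k_i},\qquad\text{where}\quad\prod_w\Lambda_w=\lcm(1,\dots,d)\leq4^d.
\end{equation}
In this subsection $x\in\QQb$ satisfies $f(x)\neq0,1,\infty$.

\begin{lemma}\label{lem:height}
We have $h(x)\leq 2h(f(x))/d+3$ and $h(f(x))\leq d(h(x)+\log4)$. In particular, if $d\geq5$, $a\neq 0,1$ and $h(a)\leq d$, then every iterated preimage of $a$ has height at most $5$.
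\end{lemma}

\begin{proof}
The second inequality is immediate from \eqref{eq:Ai}. For the first, put $c_\infty=1/2$ and $c_p=1$. At a given place let $|u_i|$ be the smallest coordinate of $u$. The other two are at least $c_w\|u\|$, so
\[
\prod_{l=1}^3\Bigl(\frac{|u_l|}{\|u\|}\Bigr)^{e_l}\geq c_w^{2d}\,\frac{|F_i|}{\Lambda_w\|u\|^d}\geq c_w^{2d}\,\frac{|F_1F_2F_3|}{\Lambda_w\|u\|^d\,\|F\|^2}.
\]
Take logarithms and sum over all places. The product formula gives $(d+1)h(x)\leq2h(f(x))+d\log16$.
\end{proof}

We measure the derivative of $f$ relative to the distance from the branch points:
\[
\|f'(x)\|_w=|f'(x)|_w\,\frac{\delta_w(x)}{\delta_w(f(x))},\qquad\delta_w(x)=\frac{|x|_w\,|x-1|_w}{\|u\|_w}.
\]
By the product formula,
\begin{equation}\label{eq:prod}
\sum_w\langle\log\|f'(x)\|\rangle_w=h(f(x))-h(x).
\end{equation}

\begin{lemma}\label{lem:deriv}\mbox{}
\begin{enumerate}
\item We have $\|f'(x)\|_\infty\geq1/8$, and $\|f'(x)\|_p\geq d^{-2}$ for every prime $p$.
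\item Let $p>\sqrt d$ be odd. Then $\|f'(x)\|_p\geq1/p$ if $p$ is inseparable, and $\|f'(x)\|_p\geq1$ otherwise.
\item In Proposition \ref{prop:fiber}, the points in (a) have $\|f'(x)\|_p\geq1$ and those in (c) have $\|f'(x)\|_p=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\CC$ put $m(x)=\min(|x|,|x-1|)$, so that $m/2\leq\delta_\infty\leq m$. The branch of $f^{-1}$ through $x$ is univalent on the disk of radius $m(f(x))$ about $f(x)$, and it omits $0,1,\infty$. Koebe's one-quarter theorem gives $m(f(x))\leq4|f'(x)|\,m(x)$, which is the archimedean bound.

At a prime $p$, Lemma \ref{lem:basic}(3) gives
\[
\|f'(x)\|=\frac{|\kappa|\,\|F\|}{\|u\|\,|A_1A_2A_3|}=\frac{|\kappa|\,\|F\|\prod_l|u_l|^{e_l}}{\|u\|\,|F_1F_2F_3|}.
\]
Choose $i$ with $|u_i|=\|u\|$. Then $\|F\|\geq\|u\|^{e_i}|A_i|$, and the product of the other two $|A_l|$ is at most $\Lambda_p^2\|u\|^{e_i-1}$. Hence $\|f'(x)\|_p\geq|\kappa|_p/\Lambda_p^2$. Since $1/\kappa$ is an integer, this proves (1), and (2) for $p>d$. The rest of (2) follows from \eqref{eq:vkappa}, because Lemma \ref{lem:red} lets us replace $\Lambda_p=p$ by $1$ when $v(\kappa)=0$.

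For a point in (a), the three $|F_l|$ are equal, and $|F_i|\leq p|u_i|^{e_i}\|u\|^{k_i}$. The second formula gives $\|f'(x)\|\geq p^{-1}(\|u\|/|u_i|)^{e_i}=p^{e_i/\mu_i-1}$, and $\mu_i\leq e_i$. For a point in (c) we have $\|f'(x)\|=|f'(x)|=p$.
\end{proof}

\subsection{Backward orbits at primes close to the degree}\label{sec:wild}

In this subsection $p\geq 47$ and $\max_ie_i<p\leq d$. Then $p$ is inseparable, with $d^*=1$, $f^*(x)=x$, $j=d-p$ and all $\mu_i=0$. By Lemma \ref{lem:red} and the proof of Proposition \ref{prop:fiber}, the reduction $H$ of $R_0=pR$ has $j$ distinct roots, none equal to $0$ or $1$, and $pP=x^pR_0+pS$ with $S\in\ZZ_p[x]$. The roots of $H$ lift to $j$ roots $\rho\in\OO$ of $R_0$. By \eqref{eq:wr}, each $S(\rho)$ is a unit.

For $y\in\UU$, the preimages of $y$ are the roots of
\[
T_y(x)=R_0(x)(x^p-y)+pS(x).
\]
This polynomial has a unit as leading coefficient, and all its roots lie in $\UU$. For $x\in\UU$ put $s(x)=v(R_0(x))$. This equals $v(x-\rho)$ if $\bar x=\bar\rho$ for some $\rho$, and is $0$ otherwise. The identity \eqref{eq:wr} holds for $T_y$, so
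\begin{equation}\label{eq:Ty}
v(T_y'(x))=1-s(x)\qquad\text{if }f(x)=y\in\UU.
\end{equation}
In particular $s(x)\leq1$ for such $x$. We call $x\in\UU$ \emph{shallow} if $s(x)\leq1/(p+1)$, and \emph{deep} otherwise.

\begin{lemma}\label{lem:shallow}
A point $y\in\UU$ has $p$ or $p+1$ shallow preimages. Its deep preimages lie in $E(y)$. If $y$ is shallow, they satisfy $s(x)\geq p/(p+1)$.
\end{lemma}

\begin{proof}
Each $\rho$ with $\bar\rho^p\neq\bar y$ gives a simple root of $\overline{T_y}$, hence a preimage in $E(y)$, and this preimage has $s=1$. If all $\rho$ are of this kind, the other $p$ preimages have $s=0$.

Suppose that $\bar\rho^p=\bar y$, and put $t=\min(1,v(y-\rho^p))$. As $R_0(\rho^p)\equiv R_0(\rho)^p=0\pmod p$, we have $t=\min(1,s(y))$. In $T_y(\rho+X)$ the constant term has valuation $1$ and the coefficient of $X^{p+1}$ is a unit. The coefficients in between have valuation at least $t$, with equality for the coefficient of $X$ if $t<1$. If $t\geq p/(p+1)$, there are thus $p+1$ roots with $v(X)=1/(p+1)$. Otherwise there are $p$ roots with $v(X)=t/p$, and one root, necessarily in $E(y)$, with $v(X)=1-t$. The lemma follows.
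\end{proof}

We want to show that shallow preimages are usually wildly ramified over $E(y)$. This depends on the whole path leading to $y$, and we keep track of it by differentials. Let $L/E$ be a finite extension with uniformizer $\pi$. The module $\Omega_L$ of differentials of $\OO_L=\OO[\pi]$ over $\OO$ is generated by $\dd\pi$, and its annihilator is the different \cite[Chapter III]{SerreLF}. We write $\mathfrak d(L/E)$ for the valuation of the different. By transitivity of the different, $\OO_{L'}\otimes\Omega_L\to\Omega_{L'}$ is injective for $L\subseteq L'$. So for $y\in\UU$ the valuation $\ell(y)$ of the annihilator of $\dd y$ does not depend on the field in which it is computed. Put
\[
\nu(y)=\mathfrak d(E(y)/E)-\ell(y)\geq0.
\]

\begin{lemma}\label{lem:step}
Let $f(x)=y\in\UU$, and assume that $\ell(y)>s(x)$. Put $e=[E(y):E]$. Then $\ell(x)=\ell(y)+1-2s(x)$. If $x$ is deep, then $\nu(x)\leq\nu(y)+1$. If $x$ is shallow, then:
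\begin{enumerate}
\item $\nu(x)\leq\nu(y)+1/(p+1)$;
\item $\nu(x)\leq\nu(y)-1/5$, provided that $\nu(y)\geq1/4$ and $e\geq p(p-1)$;
\item $p$ divides $[E(x):E(y)]$, provided that $\nu(y)\leq1/3$ and $e\geq p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $T_y(x)=0$ gives $T_y'(x)\,\dd x=R_0(x)\,\dd y$, and the right side is non-zero. Comparing annihilators and using \eqref{eq:Ty} gives the formula for $\ell(x)$. With $\mathfrak d=\mathfrak d(E(x)/E(y))$ it follows that
\begin{equation}\label{eq:nu}
\nu(x)=\nu(y)+\mathfrak d-1+2s(x).
\end{equation}
If $x$ is deep, then $\mathfrak d=0$, which gives the claim. Now let $x$ be shallow. We have $\mathfrak d\leq v(T_y'(x))=1-s(x)$, which gives (1). In case (3), the inequality $\nu(x)\geq0$ gives $\mathfrak d\geq2/3-2/(p+1)>1/e$. A tame extension of $E(y)$ has $\mathfrak d<1/e$, so the extension is wild.

For (2), write $y=\sum_{i<e}g_i\pi^i$ with $g_i\in\OO$ and $\pi$ a uniformizer of $E(y)$. Then $\sum ig_i\pi^{i-1}$ has valuation $\nu(y)\geq1/4$. Its non-zero terms have distinct valuations, so $v(g_i\pi^i)\geq1/4$ whenever $p\nmid i$. Since the residue field is perfect, there is a $z\in E(y)$ with $v(y-z^p)\geq1/4$. Every shallow preimage $x'$ of $y$ satisfies $v(x'^p-y)\geq1-s(x')\geq1/4$, and hence $v(x'-z)\geq1/(4p)$.

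Choose $\varpi\in E(y)$ with $1/(4p)-1/e<v(\varpi)\leq1/(4p)$. The numbers $(x'-z)/\varpi$ are the roots of a monic polynomial over the ring of integers of $E(y)$. Its derivative at $(x-z)/\varpi$ is divisible by the different. As there are at least $p$ shallow preimages,
\[
\mathfrak d\leq\sum_{x'\neq x}\bigl(v(x-x')-v(\varpi)\bigr)\leq1-s(x)-(p-1)v(\varpi).
\]
By \eqref{eq:nu} we get $\nu(x)-\nu(y)\leq\frac1p-\frac{p-1}{4p}+\frac1p\leq-\frac15$.
\end{proof}

So $\nu$ behaves like a random walk with negative drift. This gives a bound that is uniform in the length of the path. Put $\gamma=20^{-10}$.

\begin{proposition}\label{prop:wild}
Assume that $j\leq\gamma d$. Let $a\in\UU\cap E$ and $n\geq1$. Then at least half of the points $\beta\in f^{-n}(a)$ have the following property: every shallow preimage of $\beta$ has degree divisible by $p$ over $E(\beta)$, and every other preimage $x$ has $s(x)\geq1/2$.
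\end{proposition}

\begin{proof}
Choose a path $a=\beta_0,\beta_1,\dots,\beta_n=\beta$ with $f(\beta_i)=\beta_{i-1}$ uniformly at random. Call it \emph{good} if $\beta_1\notin E$ and if, for every $1\leq t\leq n$, at most $t/10$ of the first $t$ and at most $t/10$ of the last $t$ points among $\beta_1,\dots,\beta_n$ are deep.

By Lemma \ref{lem:shallow}, any $i$ specified points of the path are all deep with probability at most $\gamma^i$. So more than $t/10$ out of $t$ specified points are deep with probability at most $2^t\gamma^{t/10}=10^{-t}$. By Proposition \ref{prop:fiber}, the probability that $\beta_1\in E$ is at most $(j+1)/d$. A path is therefore good with probability at least $1-2/9-\gamma-1/d>1/2$.

Consider a good path. By Proposition \ref{prop:fiber}(b), we have $[E(\beta_1):E]\geq p-1$, $\nu(\beta_1)=0$ and $\ell(\beta_1)\geq1-1/(p-1)\geq0.9$. A shallow step raises $\ell$ by at least $0.9$, and a deep step lowers it by at most $1$. If $n\geq 2$, then $\beta_2$ is shallow. By induction, $\ell(\beta_t)\geq0.7t$ for all $t\geq 1$, and Lemma \ref{lem:step} applies at every step after the first. Parts (1) and (3) of that lemma give $\nu(\beta_2)\leq1/3$ and $[E(\beta_2):E]\geq p(p-1)$ if $n\geq2$.

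Let $t$ be the last index with $\nu(\beta_t)\leq1/3$, and suppose that $t<n$. Then $t\geq2$. A shallow step from a point with $\nu<1/4$ leads to a point with $\nu\leq1/3$, so part (2) applies to every shallow step after $\beta_t$. At most a tenth of the last $n-t$ steps are deep, hence
\[
\nu(\beta_n)\leq\nu(\beta_t)+(n-t)\Bigl(\frac1{10}-\frac9{10}\cdot\frac15\Bigr)<\frac13,
\]
a contradiction. Thus $\nu(\beta_n)\leq1/3$. Also $\beta_n$ is shallow. Lemmas \ref{lem:step}(3) and \ref{lem:shallow} now give the required property.
\end{proof}

\section{Arboreal Galois groups}\label{sec:arbo}

In this section $f$ is a normalized Belyi map of degree $d\geq7$, and $a\in K\setminus\{0,1\}$. We put $X_n=f^{-n}(a)$, and call distinct points of $X_n$ \emph{siblings} if they have the same image under $f$. The kernel $N_n$ of $G_{n,a}\to G_{n-1,a}$ is a subgroup of $S_d^{X_{n-1}}$.

\subsection{The alternating part}

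\begin{definition}
The group $G_{n,a}$ is \emph{large} if $N_m\supseteq A_d^{X_{m-1}}$ for all $1\leq m\leq n$.
\end{definition}

A large group is transitive on $X_n$ and on ordered pairs of siblings in $X_n$.

\begin{lemma}\label{lem:diag}
Let $\Gamma\subseteq S_d\times S_d$ be a subgroup whose two projections contain $A_d$. Then $\Gamma\supseteq A_d\times A_d$, or the two actions of $\Gamma$ on $d$ letters are isomorphic.
\end{lemma}

\begin{proof}
By Goursat's lemma, $[\Gamma,\Gamma]$ is $A_d\times A_d$ or the graph of an automorphism of $A_d$. Such an automorphism is conjugation by an element of $S_d$, and the normalizer of its graph is the graph of the same conjugation on $S_d$.
\end{proof}

\begin{proposition}\label{prop:alt}
Let $n\geq1$, and assume that $G_{n,a}$ is large. Suppose that
\begin{enumerate}
\item for $\beta\in X_n$, the Galois group of $f-\beta$ over $K(\beta)$ contains $A_d$;
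\item for some siblings $\beta,\beta'\in X_n$, the splitting fields of $f-\beta$ and $f-\beta'$ over $K(\beta,\beta')$ are different.
\end{enumerate}
Then $G_{n+1,a}$ is large.
\end{proposition}

\begin{proof}
Let $U\subseteq G_{n,a}$ be the stabilizer of $\beta\in X_n$, and put $\beta_m=f^{n-m}(\beta)$. We first show that $A_d$ is not a chief factor of $U$. By largeness, the image $U_m$ of $U$ in $G_{m,a}$ is the full stabilizer of $\beta_m$, and it fixes no other point of $X_m$. The kernel of $U_m\to U_{m-1}$ contains the product $V_m$ of the copies of $A_d$ indexed by $X_{m-1}\setminus\{\beta_{m-1}\}$. The quotient of this kernel by $V_m$ has no composition factor $A_d$. Since $U$ normalizes no single factor of $V_m$, the claim follows.

Consequently $U$ has no quotient isomorphic to $A_d$ or $S_d$. By (1), the Galois group of $f-\beta$ over $K_{n,a}$ still contains $A_d$. So the group $N'=[N_{n+1},N_{n+1}]\subseteq A_d^{X_n}$ surjects onto every factor.

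Call two points of $X_n$ equivalent if the corresponding projections of $N'$ have the same kernel. This relation is invariant under $G_{n,a}$. If no two distinct points are equivalent, then $N'=A_d^{X_n}$, because $A_d$ is a non-abelian simple group. Suppose that two distinct points are equivalent. A $3$-cycle in $N_n$ that moves one of them and fixes the other shows that two siblings are equivalent. Hence all siblings are, including the pair in (2).

Let $\Gamma$ be the Galois group over $K(\beta,\beta')$ of the compositum of the two splitting fields in (2). It contains $A_d\times A_d$ by Lemma \ref{lem:diag}. The image of $N'$ in $\Gamma$ is a normal subgroup, and it is the graph of an automorphism of $A_d$. But such a graph is not normal in $A_d\times A_d$.
\end{proof}

\subsection{Discriminants}

The discriminant of $P-tR$ with respect to $x$ is $\Delta(t)=c_f\,t^{e_1-1}(t-1)^{e_2-1}$ for some $c_f\in\QQ^\times$. By Lemma \ref{lem:basic}, the products of $x$ and of $x-1$ over the roots of $P-tR$ are rational multiples of $t$ and of $t-1$. Hence, as observed in \cite{BEK}, there is a $c_f'\in\QQ^\times$ with
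\begin{equation}\label{eq:norm}
\prod_{f(x)=t}\Delta(x)=c_f'\,\Delta(t).
\end{equation}
A \emph{relation on level $n$} is a subset $Y\subseteq X_n$ such that $\prod_{\beta\in Y}\Delta(\beta)$ is a square in $K_{n,a}$. The relations form a subspace of $\FF_2^{X_n}$ that is stable under $G_{n,a}$; let $b_n(a)$ be its dimension. Kummer theory gives
\begin{equation}\label{eq:order}
|N_{n+1}|\leq(d!)^{d^n}\,2^{-b_n(a)},\qquad\text{with equality if }G_{n+1,a}\text{ is large}.
\end{equation}
The same definitions and the same inequality apply to the generic base point $t$ over $K(t)$.

\begin{proposition}\label{prop:sign}
Let $n\geq1$, and assume that $G_{n,a}$ is large. Suppose that there are three siblings $\beta,\beta',\beta''\in X_n$ such that $\Delta(\beta)\Delta(\beta')$ is not a square in $K(\beta,\beta',\beta'')$. Then every relation on level $n$ is a union of fibers of $f$. In particular $b_n(a)\leq d^{n-1}$.
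\end{proposition}

\begin{proof}
Suppose that some relation is not a union of fibers. Adding to it its image under a suitable $3$-cycle in $N_n$, we obtain a relation consisting of two siblings. So every pair of siblings is a relation.

Let $V\subseteq G_{n,a}$ be the pointwise stabilizer of $\beta,\beta',\beta''$. It acts through three quadratic characters on the square roots of $\Delta(\beta)\Delta(\beta')$, $\Delta(\beta')\Delta(\beta'')$ and $\Delta(\beta'')\Delta(\beta)$. The product of these characters is trivial. The $3$-cycle $(\beta\ \beta'\ \beta'')\in N_n$ permutes the three square roots up to sign. It commutes with $V$, because the supports in $X_n$ are disjoint. So the three characters are equal, hence trivial. This contradicts the assumption.
\end{proof}

\section{Specialization}\label{sec:spec}

We now prove Theorem \ref{introB}. Fix $D$ and $\varepsilon$. Throughout this section $(f,K,a)$ runs through a sequence in which $f$ has $\varepsilon$-generic type, $[K:\QQ]\leq D$, $a\in K\setminus\{0,1\}$, and
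\begin{equation}\label{eq:seq}
d\to\infty,\qquad h(a)+\log|\disc K|=o(d).
\end{equation}
Every assertion is made for all terms beyond some point of the sequence, and this point never depends on the level $n$. This suffices: the set $\Sigma$ will depend only on $D$ and $\varepsilon$, and if no constants $c$ and $d_0$ worked, there would be a sequence of counterexamples satisfying \eqref{eq:seq}.

\subsection{Admissible primes}

Call a rational prime \emph{admissible} if it is unramified in $K$ and both $a$ and $a-1$ are units above it. For such a prime, every embedding $\QQb\to\overline E$ sends $K$ into $E$ and $a$ into $\UU$. The \emph{weight} of a set of primes is the sum of their logarithms. By \eqref{eq:seq}, the inadmissible primes have weight $o(d)$. So the prime number theorem, also in progressions to a fixed modulus, holds for the admissible primes in any subinterval of $[0,d]$ whose length is at least a fixed multiple of $d$.

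Put $\eta=\varepsilon/100$. We use admissible primes of four kinds.
\[
\begin{array}{c|c|c|c}
\text{kind}&\text{range}&d^*&(\mu_1,\mu_2,\mu_3)\\\hline
\mathrm{I}&e_3<p\leq d&1&(0,0,0)\\
\mathrm{II}&\eta d<e_3-p<2\eta d&1&(0,0,e_3-p)\\
\mathrm{III}&\eta d<e_2-p<2\eta d&1&(0,e_2-p,e_3-p)\\
\mathrm{IV}&\eta d<e_3-2p<2\eta d&2&(\max(0,e_1-p),0,e_3-2p)
\end{array}
\]
All of them are inseparable and exceed $d/4$. To check the table, note that genericity says that $k_1-k_2$, $k_2-k_3$ and $k_3$ are at least $\varepsilon d$. If $e_2-2\eta d<p\leq d$, then $p>\max(e_1,k_1)\geq d/2$, so that
\begin{equation}\label{eq:mu}
r_i=k_i,\qquad d^*=1,\qquad\mu_i=\max(0,e_i-p).
\end{equation}
For kind IV we have $k_2<p<k_1<2p$ and $j=k_3+(e_3-2p)<k_2$.

\subsection{The first level}

\begin{proposition}\label{prop:irred1}
There is a finite set $\Sigma\subset\QQb$, depending only on $D$ and $\varepsilon$, such that $f-a$ is irreducible over $K$ unless $a\in\Sigma\cap f(\Sigma)$.
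\end{proposition}

\begin{proof}
Put $m=\lceil5/\varepsilon\rceil$. Let $\Sigma_0$ be the set of algebraic numbers of degree at most $m^2D$ and height at most $5$; it is finite by Northcott's theorem. Let $\Sigma$ consist of the finite values on $\Sigma_0$ of the maps $f_{\kk^*}$ of degree less than $m$. These maps include the identity, so $\Sigma_0\subseteq\Sigma$.

Suppose that $f-a$ is reducible. There is a prime $p=d-o(d)$ of kind I, so by Proposition \ref{prop:fiber}(b) some irreducible factor has degree $d-o(d)$. Hence $f-a$ has a root $x$ of degree $k=o(d)$ over $K$. We bound the terms of \eqref{eq:prod} from below, using Lemma \ref{lem:deriv}.

The archimedean place and the inadmissible primes $p>d/m$ together contribute at least $-o(d)$. Each prime $p\leq d/m$ contributes at least $-2\log d$, for a total of at least $-(2/m+o(1))d$. The remaining primes that are not inseparable contribute at least $0$.

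Let $p>d/m$ be admissible and inseparable. Since $k<p-1$, no embedding of $K(x)$ into $\overline E$ sends $x$ to a point as in Proposition \ref{prop:fiber}(b). Let $\theta_p$ be the proportion of embeddings that send it to a point as in (d). Then $\theta_p\leq d^*/k\leq m/k$. The contribution of $p$ is at least $-\theta_p\log p$. If $p$ is of kind I, there are no points as in (a), and the contribution is at least $(1-2\theta_p)\log p$.

The primes of kind I have weight at least $(\varepsilon-o(1))d$, and the right side of \eqref{eq:prod} is at most $h(a)=o(d)$. We conclude that
\begin{equation}\label{eq:theta}
\sum_p\theta_p\log p\geq\varepsilon d/4.
\end{equation}
As $\theta_p\leq m/k$, this gives $k\leq(4+o(1))m/\varepsilon\leq m^2$. By Lemma \ref{lem:height} we have $x\in\Sigma_0$, and so $a\in f(\Sigma)$.

If $\theta_p>0$, then $a\equiv f^*(x^p)$ at some place of $\QQb$ above $p$. At that place $x^p$ is congruent to a conjugate $x'\in\Sigma_0$ of $x$, by the existence of Frobenius elements. Thus $a$ is congruent there to the element $f^*(x')$ of $\Sigma$. If $a\notin\Sigma$, then the differences between $a$ and the elements of $\Sigma$ are non-zero numbers of bounded degree and height $o(d)$. The primes with $\theta_p>0$ would then have weight $o(d)$, contradicting \eqref{eq:theta}.
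\end{proof}

\begin{proposition}\label{prop:Sd}
The valuation of $\Delta(a)$ is odd above every prime of kind I. If $f-a$ is irreducible over $K$, then $G_{1,a}=S_d$.
\end{proposition}

\begin{proof}
Let $p$ be of kind I. By \eqref{eq:Ty}, the discriminant of $T_a=p(P-aR)$ has valuation $\sum_x(1-s(x))$, summed over the fiber. The points in Proposition \ref{prop:fiber}(c) have $s=1$. The remaining ones are $p$ points with $s=0$, or $p+1$ points with $s=1/(p+1)$. So the sum is $p$. This proves the first claim and shows that $G_{1,a}\not\subseteq A_d$.

Assume that $G_{1,a}$ is transitive. For $p$ of kind I, the inertia group $I$ has a single non-trivial orbit $O$, of size $p-1$, $p$ or $p+1$. It contains a cycle on $O$: a generator of the tame inertia if $|O|=p\pm1$, and an element of order $p$ otherwise. We may take $p\leq d-4$. By \cite{GJones}, a primitive group of degree $d$ that contains a non-trivial cycle with at least three fixed points contains $A_d$. It therefore suffices to prove that $G_{1,a}$ is primitive.

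Suppose that there are blocks of size $b$ with $1<b\leq d/2$. If a block $B$ meets two orbits $O,O'$ of an inertia group, then counting the translates of $B$ gives
\begin{equation}\label{eq:blocks}
|O|/|O\cap B|=|O'|/|O'\cap B|.
\end{equation}
For $p$ of kind I, this shows that the non-trivial orbit is a union of blocks. As $b<p$, we get $p\equiv\pm1\pmod b$ for all primes of kind I. Counting integers in these two classes gives $b\leq\sqrt d$. The Brun--Titchmarsh inequality then gives $\varphi(b)\leq8$, so $b\leq30$.

For $p$ of kind II, the orbits have sizes $1$, $\mu_3$, and at least $p-1$, and consecutive sizes differ by a factor greater than $30$. By \eqref{eq:blocks}, the orbit of size $\mu_3$ is a union of blocks. So $p\equiv e_3\pmod b$ for all primes of kind II. This forces $b=2$ and $e_3$ odd.

For $p$ of kind IV, the size $\mu_3=e_3-2p$ is then odd. Hence some block meets that orbit and a second one, and by \eqref{eq:blocks} the two have equal size. The only possibility is $\mu_1=\mu_3$, that is, $p=e_3-e_1$. But there is more than one prime of kind IV.
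\end{proof}

\subsection{Irreducibility on the higher levels}

\begin{proposition}\label{prop:higher}
Let $n\geq1$, and assume that $G_{n,a}$ is transitive on $X_n$. Then for $\beta\in X_n$ the Galois group $\Gamma$ of $f-\beta$ over $K(\beta)$ contains $A_d$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of primes of kind I with $3\leq d-p\leq\gamma d$. All points of $X_n$ are conjugate, so Proposition \ref{prop:wild} shows that every $p\in\mathcal P$ divides $|\Gamma|$. As $p>d/2$, the group $\Gamma$ contains a $p$-cycle. If $\Gamma$ is transitive, it is therefore primitive, and it contains $A_d$ by Jordan's theorem.

Suppose that $\Gamma$ is intransitive. Then $f-\beta$ has a root $x$ of degree $k\leq\gamma d$ over $K(\beta)$. This root has $M=kd^n\geq d$ conjugates over $K$, exactly $k$ of which lie above each point of $X_n$.

Fix $p\in\mathcal P$ and an embedding $\QQb\to\overline E$, and let $j=d-p$. Since $k<p$, Proposition \ref{prop:wild} shows that at least $M/2$ of the conjugates lie in the $j$ disks $v(x-\rho)\geq1/2$. By the Cauchy--Schwarz inequality, the number of ordered pairs of distinct conjugates $x',x''$ with $v(x'-x'')\geq1/2$ is at least
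\[
\frac{M^2}{4j}-M\geq\frac{M^2}{8j}.
\]
On the other hand, Lemma \ref{lem:height} shows that the usual height of $1/(x'-x'')$ is at most $5+5+\log2<11$. This height is at least the sum over $p\in\mathcal P$ of the average, over all embeddings, of $\max(0,v(x'-x''))\log p$. Summing over the pairs gives
\[
\sum_{p\in\mathcal P}\frac{\log p}{16(d-p)}\leq11.
\]
The left side does not depend on $n$, and it tends to infinity. Indeed, for each fixed sufficiently large $i$, the primes with $2^{-i-1}d<d-p\leq2^{-i}d$ contribute at least $1/32-o(1)$. This is a contradiction.
\end{proof}

\subsection{Comparing $G_{n,a}$ and $G_{n,K}$}

\begin{theorem}\label{thm:main}
If $f-a$ is irreducible over $K$, then $G_{n,a}$ is large and equal to $G_{n,K}$ for all $n\geq1$.
\end{theorem}

Since $G_{1,K}$ is transitive, this theorem and Proposition \ref{prop:irred1} prove Theorem \ref{introB}.

\begin{proof}
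Fix a prime $p$ of kind III and an embedding $\QQb\to\overline E$. Here $j-\mu_2-\mu_3=k_3-\mu_2\geq3$. So every $y\in\UU\cap E$ has at least two preimages as in Proposition \ref{prop:fiber}(c), and these lie in $\UU\cap E$ again. For each $n\geq1$ we can therefore choose $y\in X_{n-1}\cap\UU\cap E$. Let $\beta',\beta''$ be two preimages of $y$ as in (c). For $i=2,3$, let $\alpha_i$ be a preimage of $y$ in the orbit of size $\mu_i$ from (a).

\bigskip\noindent\textbf{Claim 1:} $G_{n,a}$ is large for all $n$.

For $n=1$ this is Proposition \ref{prop:Sd}. We pass from $n$ to $n+1$ by Proposition \ref{prop:alt}. Its first condition holds by Proposition \ref{prop:higher}. We check the second for the siblings $\alpha_3$ and $\beta'$.

As $H\in\FF_p[x]$ vanishes at the reduction of $\beta'$, it also vanishes at the $p$th root of that reduction. So the orbits of $I$ on $f^{-1}(\beta')$ have sizes $1$, $\mu_2$, $\mu_3$ and $p+1$. These are prime to $p$, and hence the splitting field of $f-\beta'$ is tame over $E$. The field $E(\alpha_3)$ is tame as well.

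Now consider $p(P-\alpha_3R)$. Both $R$ and $H$ have degree $k_3$, and $pP\equiv x^pH\pmod p$. So the coefficient of $x^{k_3}$ has valuation $-1/\mu_3$, which is the minimum. The later coefficients are integral, that of $x^{k_3+p}$ is a unit, and the remaining $\mu_3<p$ are divisible by $p$. The Newton polygon therefore has a segment from $(k_3,-1/\mu_3)$ to $(k_3+p,0)$. So $f-\alpha_3$ has a root of valuation $-1/(p\mu_3)$, and its splitting field is wild. This proves Claim 1.

\bigskip\noindent\textbf{Claim 2:} $b_n(a)\leq b_n(t)$ for all $n\geq1$.

If all $e_i$ are odd, then every $\Delta(\beta)$ is $c_f$ times a square, and $c_f$ is a square in $K_{1,t}$. So $b_n(t)=d^n$ and there is nothing to prove.

Otherwise exactly two of the $e_i$ are even. Choose $i\in\{2,3\}$ with $e_i$ even. In the normalized valuation of $E(\alpha_i)=E(\alpha_i,\beta',\beta'')$, the quotient $\Delta(\alpha_i)/\Delta(\beta')$ has valuation $e_2-1$ if $i=2$, and $2-e_1-e_2=e_3+1-2d$ if $i=3$. This is odd, so Proposition \ref{prop:sign} applies and gives $b_n(a)\leq d^{n-1}$.

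By \eqref{eq:norm}, the constant $c_f'$ is a square in $K_{2,t}$. So if $n\geq2$, or if $c_f'$ is a square in $K$, then every fiber of $f$ is a relation on level $n$ of the generic tree. In these cases $b_n(t)\geq d^{n-1}$.

It remains to show that $X_1$ is not a relation when $c_f'$ is not a square in $K$. The only quadratic extension of $K$ in $K_{1,a}$ is $K(\sqrt{\Delta(a)})$. So it suffices to show that
\[
c_f'\Delta(a)=c_f^d\prod_{x\in X_1}x^{e_1-1}(x-1)^{e_2-1}
\]
is not a square in $K$. If $d$ is odd, then this number has odd valuation at a prime of kind I, since $v(c_f)=v(\Delta(a))$ is odd there by Proposition \ref{prop:Sd}. If $d$ is even, then Proposition \ref{prop:fiber}(a) shows that its valuation is congruent modulo $2$ to $e_3-1$ at a prime of kind II, and to $e_2+e_3$ at a prime of kind III. One of these is odd, because $e_2$ and $e_3$ are not both odd. This proves Claim 2.

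\bigskip
By Proposition \ref{prop:Sd}, the two claims and \eqref{eq:order}, we have $|G_{n,a}|\geq|G_{n,K}|$ for all $n$. As $a$ is not a branch point of $f^n$, the group $G_{n,a}$ is a decomposition subgroup of $G_{n,K}$. Hence the two are equal.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Almost all types}

To handle base points in $\Sigma$, we show that few maps take a given value at a given point.

\begin{lemma}\label{lem:few}
Fix $x\in\CC\setminus\{0,1\}$ and $a\in\CC$. The number of triples $\kk$ with $k_1+k_2+k_3=d-1$ and $f_\kk(x)=a$ is $o(d^2)$.
\end{lemma}

\begin{proof}
For a polynomial $g(z)$ put $J(g)=\bigl(\int_0^xgQ_\kk\,\dd z,\ \int_0^1gQ_\kk\,\dd z\bigr)$. For each $i\geq0$, the map $J$ kills
\[
Q_\kk^{-1}\,\frac{\partial}{\partial z}\bigl(z^{i+1}(z-1)(z-x)Q_\kk\bigr).
\]
This is a polynomial in $z$ of degree $i+2$. Its coefficients are polynomials in $\kk$, and the leading one is $k_1+k_2+k_3+i+3$. So for each $t\geq1$ there is a rational function $\Pi_t$, regular at all non-negative triples, such that
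\[
\det\bigl(J(z^t),J((z-1)^t)\bigr)=\Pi_t(\kk)\,\det\bigl(J(1),J(z-x)\bigr).
\]
The derivative of $J(z-x)$ with respect to $x$ is $-(k_3+1)J(1)$. Hence the last determinant is non-zero, by Lemma \ref{lem:basic}(3) for $(k_1,k_2,k_3+1)$. It follows that $\Pi_t(\kk)=0$ if and only if
\[
f_{(k_1,k_2+t,k_3)}(x)=f_{(k_1+t,k_2,k_3)}(x).
\]
For $k_2=k_3=0$ the two sides are $1-(1-x)^{k_1+1}\sum_{i\leq t}\binom{k_1+i}{i}x^i$ and $1-(1-x)^{k_1+t+1}$. These differ for large $k_1$, so $\Pi_t\neq0$.

Fix $T$. For large $d$ and $t\leq T$, the function $\Pi_t$ does not vanish identically on the plane $k_1+k_2+k_3=d-1-t$, so it vanishes at only $O_T(d)$ non-negative integer triples there. Thus, with $O_T(d)$ exceptions, two solutions of $f_\kk(x)=a$ of degree $d$ with the same $k_3$ have values of $k_1$ that differ by more than $T$. There are therefore at most $d^2/T+O_T(d)$ solutions, and $T$ is arbitrary.
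\end{proof}

\begin{theorem}\label{thm:almostall}
Let $K$ be a number field and $B(d)=o(d)$. For all but $o(d^2)$ normalized Belyi maps of degree $d$, the group $G_{\infty,a}$ is maximal for every $a\in K\setminus\{0,1\}$ with $h(a)\leq B(d)$.
\end{theorem}

\begin{proof}
The M\"obius transformations that permute $0,1,\infty$ preserve $h$, so we may assume that $e_1\leq e_2\leq e_3$. Fix $\varepsilon>0$. All but $O(\varepsilon d^2+d)$ of these types are $\varepsilon$-generic. For large $d$, Theorem \ref{introB} shows that a generic type has the required property unless $f(x)=a$ for some $x,a\in\Sigma\setminus\{0,1\}$. By Lemma \ref{lem:few}, this excludes $o(d^2)$ types. Now let $\varepsilon\to0$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:height}, the point $a=f(100)$ satisfies $d/2\leq h(a)\leq6d$, and $f-a$ is reducible. So neither Theorem \ref{introA} nor Theorem \ref{introB} extends to all base points of height at most $6d$.
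\end{remark}

\subsection{Independence of the towers}

Let $K^{\mathrm{sol}}$ denote the maximal solvable extension of $K$.

\begin{theorem}\label{thm:indep}
For $c$ small enough and $d_0$ large enough in terms of $D$ and $\varepsilon$, the following holds. Let $f_1,\dots,f_q$ be distinct maps that satisfy the hypotheses of Theorem \ref{introB} for the same $K$ and $a$, with every $f_i-a$ irreducible. Then for every $n$ the fields $K_{n,a}(f_i)K^{\mathrm{sol}}$ are linearly disjoint over $K^{\mathrm{sol}}$.
\end{theorem}

\begin{proof}
The group $\Gamma_i=\Gal(K_{n,a}(f_i)K^{\mathrm{sol}}/K^{\mathrm{sol}})$ is perfect. By Theorem \ref{thm:main}, its non-abelian chief factors are the groups $A_{d_i}^{X_m}$ for $0\leq m<n$, where $d_i=\deg f_i$. So its only simple quotient is its image on the first level.

Suppose that the fields are not linearly disjoint, and pass to a minimal such subfamily. By Goursat's lemma, the simple quotient of one $\Gamma_i$ is also a quotient of the product of the others, hence of one of them. So two of the maps, say $f$ and $\tilde f$, have the same degree and the same first-level field over $K^{\mathrm{sol}}$. By Lemma \ref{lem:diag}, the fibers $f^{-1}(a)$ and $\tilde f^{-1}(a)$ are isomorphic as Galois sets over $K$.

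We may assume that $e_3>\tilde e_3$, or that $e_3=\tilde e_3$ and $e_2>\tilde e_2$. In the first case take $i=3$ and a prime $p$ of kind II for $f$. In the second take $i=2$ and $p$ of kind III. Formula \eqref{eq:mu} applies to both maps. By Proposition \ref{prop:fiber}, the inertia group has an orbit of size $e_i-p$ on $f^{-1}(a)$ and no orbit of that size on $\tilde f^{-1}(a)$. This is a contradiction.
\end{proof}

\subsection{Dynamical sequences}

The following extends the density statement of \cite[Section 4]{BEK} for a target $a\neq 0,1$ to all the maps and base points treated above. The proof is the martingale argument of Jones \cite{JonesDensity}.

\begin{corollary}
Let $f$, $K$ and $a$ be as in Theorem \ref{introB}, with $f-a$ irreducible. Let $a_0\in K$ be a point whose orbit does not contain $a$. Then the primes $\mathfrak p$ of $K$ such that $f^i(a_0)\equiv a\pmod{\mathfrak p}$ for some $i\geq0$ have natural density zero.
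\end{corollary}

\begin{proof}
For each $n$, all but finitely many such primes have a Frobenius element that fixes a point of $X_n$. Let $Y_n$ be the number of fixed points on $X_n$ of a Haar-random element of $G_{\infty,a}$. By Chebotarev's theorem, it suffices to show that almost surely $Y_n=0$ for all large $n$.

Condition on the action on $X_n$ and on the signs of the permutations of the fibers above its fixed points. Since $G_{n+1,a}$ is large, these permutations are independent, and each is uniform in a coset of $A_d$. A uniform element of such a coset has one fixed point on average, and has none with positive probability. Hence $(Y_n)$ is a non-negative integer-valued martingale, so it is almost surely eventually constant. From any value $y>0$ it drops to $0$ with probability bounded below independently of $n$. The eventual value is therefore almost surely $0$.
\end{proof}

\end{document}
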